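# A short proof that Morita's and Johnson's homomorphisms extend with finitely generated targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day proved that each Morita homomorphism extends to a crossed homomorphism from the mapping class group to a finitely generated free abelian group. His proof, and a later one by Massuyeau, pass from group homology to Lie algebra homology. We give a short proof that stays in the integral bar complex. A summation formula and the five lemma produce one polynomial cocycle, and evaluating its translates under automorphisms gives the extension. We also prove Day's theorems on the Johnson homomorphisms by a direct computation.

## 1. Introduction

### Definitions

Let $\pi$ be a free group of finite rank, with lower central series $\pi=\gamma_1\supset\gamma_2\supset\cdots$. Fix $k\ge2$ and put
$$\Gamma_k=\pi/\gamma_k,\qquad H=\pi/\gamma_2,\qquad L=\gamma_k/\gamma_{k+1}.$$
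The groups $\Gamma_k$ are finitely generated, torsion-free and nilpotent. Let $\mathcal A(k)$ be the kernel of $\operatorname{Aut}\pi\to\operatorname{Aut}\Gamma_k$. The *Johnson homomorphism* $\delta_k:\mathcal A(k)\to\operatorname{Hom}(H,L)$ is given by
$$\delta_k(\alpha)([g])=\alpha(g)g^{-1}\bmod\gamma_{k+1}.$$
A *crossed homomorphism* is a map $\epsilon$ from a group to a module with $\epsilon(\varphi\psi)=\epsilon(\varphi)+\varphi\,\epsilon(\psi)$.

We write the bar complex of a group $G$ homogeneously. Thus $C_m(G)$ is free abelian on the orbits of $G^{m+1}$ under simultaneous left multiplication, and $\partial$ is the alternating sum of the maps that omit one entry. Its homology is $H_*(G)=H_*(G;\mathbb Z)$. Homomorphisms act on chains entry by entry.

Now suppose that $\pi$ is the fundamental group of a compact oriented surface with one boundary component. The mapping class group $\operatorname{Mod}$ acts on $\pi$ and fixes the boundary element $\ell\in\gamma_2$. Let $\mathcal I(k)$ be the subgroup acting trivially on $\Gamma_k$, and let $p:\pi\to\Gamma_k$ be the projection. Choose $c\in C_2(\pi)$ with $\partial c=(1,\ell)$. Since $H_2(\pi)=0$, for every $\varphi\in\operatorname{Mod}$ we can choose $D_\varphi\in C_3(\pi)$ with
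$$\partial D_\varphi=\varphi c-c. \tag{1}$$
For $\varphi\in\mathcal I(k)$ the chain $pD_\varphi$ is a cycle. The *Morita homomorphism* [Mo1], which is independent of the choices, is
$$\tilde\tau_k:\mathcal I(k)\to H_3(\Gamma_k),\qquad \tilde\tau_k(\varphi)=[pD_\varphi].$$

### The theorems

**Theorem A** (Day [D2, Theorem 1.4]). *There are a finitely generated free abelian group $B_k$ with an action of $\operatorname{Aut}\pi$, an injective equivariant homomorphism $\eta:H_3(\Gamma_k)\to B_k$, and a crossed homomorphism $\epsilon_k:\operatorname{Mod}\to B_k$ that extends $\eta\circ\tilde\tau_k$.*

In the next theorem the rank of $\pi$ is arbitrary. Let $\mathfrak g$ be the real Mal'cev Lie algebra of $\Gamma_{k+1}$ and put $\mathfrak g'=[\mathfrak g,\mathfrak g]$.

**Theorem B** (Day [D2, Theorem 1.1 and Corollary 1.2]).

1. *There are an exact sequence of $\operatorname{Aut}\pi$-modules*
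$$0\to\operatorname{Hom}(H,\mathfrak g')\to\operatorname{Hom}(H,\mathfrak g)\to\operatorname{Hom}(H,H\otimes\mathbb R)\to0$$
*and an injective equivariant homomorphism $\eta:\operatorname{Hom}(H,L)\to\operatorname{Hom}(H,\mathfrak g')$ with the following property. Every cocycle representing the image of $\mathrm{id}\otimes1$ under the connecting map to $H^1(\operatorname{Aut}\pi;\operatorname{Hom}(H,\mathfrak g'))$ extends $\eta\circ\delta_k$.*
2. *One such cocycle takes values in a submodule $A_k$ that contains the image of $\eta$ and is a finitely generated free abelian group.*

The statement in [D2] prints the Lie algebra of $\Gamma_k$. The proof there uses that of $\Gamma_{k+1}$, which is the correct index.

### Previous proofs

Morita [Mo2] extended the first Johnson homomorphism. Day [D1] extended all the Johnson and Morita homomorphisms to $\operatorname{Mod}$, with values in finite-dimensional real vector spaces. Theorem A is the harder of the two theorems above, and I know of two proofs of it.

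* Day [D2] constructs equivariant polynomial straightenings of simplices in a nilmanifold. He integrates invariant forms over them to obtain Lie algebra chains, and bounds the denominators of the integrals. Injectivity comes from Nomizu's theorem and the Igusa–Orr theorem stated below.
* Massuyeau [Ma] first defines a "tautological" extension with values in $C_3(\Gamma_k)/\partial C_4(\Gamma_k)$, which has infinite rank. He reduces the target using the functorial chain map of Suslin and Wodzicki [SW], which compares the rational homology of a nilpotent group with that of its Mal'cev Lie algebra.

### What is new

The contribution of this paper is the proof. Both earlier arguments need an equivariant chain map to a Lie algebra complex, a comparison theorem for that map, and a return from vector spaces to lattices. Our proof of Theorem A needs none of these.

We use a single polynomial cocycle with values in $H_3(\Gamma_k)$ itself, and **we do not require it to be compatible with automorphisms**. Evaluating all its translates at once gives an equivariant map (Proposition 2). Injectivity on homology is then immediate, and finite generation follows by expanding one polynomial. The argument works integrally, in every degree, for every finitely generated torsion-free nilpotent group.

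That polynomial cochains compute the cohomology of such groups is known. Ekedahl [E] proves it using twisted cartesian products and spectral sequences. We do not quote this result, but prove it directly in Lemma 1. Starting from the tautological extension follows [D2] and [Ma].

Our module $B_k$ depends on a choice. We do not recover the Lie-theoretic description of the target in [D2], or the canonical formulas on the Ptolemy groupoid in [Ma]. Neither is part of Theorem A.

### Results used

Apart from basic homological algebra, the proof of Theorem A uses two results.

**Hall's polynomial group law** ([Ha, §6]; [CMZ, Theorem 4.9]). *A finitely generated torsion-free nilpotent group $\Gamma$ has a central series $1=N_0<N_1<\dots<N_h=\Gamma$ with infinite cyclic quotients. If $z_i$ generates $N_i$ modulo $N_{i-1}$, then each $g\in\Gamma$ is uniquely of the form*
$$g=z_h^{t_h(g)}\cdots z_1^{t_1(g)},\qquad t_i(g)\in\mathbb Z.$$
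*In these coordinates the maps $(g,g')\mapsto gg'$ and $(g,j)\mapsto g^j$, for $j\in\mathbb Z$, are given by polynomials with rational coefficients.*

**Igusa–Orr** [IO, Theorem 5.9]. *The group $H_3(\Gamma_k)$ is torsion-free.*

Day also uses the second result, and it cannot be avoided, since Theorem A implies it. Here it supplies only the word "free". The extension, the injectivity of $\eta$ and the finite generation of $B_k$ are all proved without it.

## 2. Polynomial cocycles

Let $M$ be an abelian group. Call $f:\mathbb Z^r\to M$ *polynomial* if it is a finite sum
$$f(x)=\sum_\nu w_\nu(x)\,a_\nu,$$
where $a_\nu\in M$ and the $w_\nu$ are rational polynomials taking integer values on $\mathbb Z^r$. Substituting integer-valued polynomials for the variables preserves this property.

By Newton's interpolation formula, the $w_\nu$ can be taken to be products of binomial coefficients $\binom{x_1}{\nu_1}\cdots\binom{x_r}{\nu_r}$. This has two consequences.

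**(P1)** If $f(x,y)$ is polynomial, it is a finite sum $\sum_\nu w_\nu(x)f_\nu(y)$, with $w_\nu$ integer-valued and $f_\nu$ taking values in $M$.

**(P2)** If $f(j,x)$ is polynomial, so is $(s,x)\mapsto\sum_{j=1}^s f(j,x)$.

Here, as usual, $\sum_{j=1}^0=0$, and $\sum_{j=1}^s$ means $-\sum_{j=s+1}^0$ when $s<0$. Property (P2) follows from the identity $\sum_{j=1}^s\binom jn=\binom{s+1}{n+1}-\binom1{n+1}$, valid for all $s\in\mathbb Z$.

Let $\Gamma$ be finitely generated, torsion-free and nilpotent, and identify it with $\mathbb Z^h$ by Hall's coordinates. The coordinate $t_i(g)$ depends only on the image of $g$ in $\Gamma/N_{i-1}$, where $z_i$ is central. Hence
$$t_i(ng)=t_i(g)\quad(n\in N_{i-1}),\qquad t_i(z_ig)=t_i(g)+1. \tag{2}$$
A cochain $C_m(\Gamma)\to M$ is a $\Gamma$-invariant function on $\Gamma^{m+1}=\mathbb Z^{h(m+1)}$, so we may ask whether it is polynomial.

**Lemma 1.** *Every cocycle $C_m(\Gamma)\to M$ is cohomologous to a polynomial cocycle.*

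*Proof.* Let $F_i$ be the complex whose degree $m$ term consists of all $N_i$-invariant functions $\Gamma^{m+1}\to M$, with differential
$$df(x_0,\dots,x_{m+1})=\sum_j(-1)^jf(x_0,\dots,\widehat{x_j},\dots,x_{m+1}).$$
Let $P_i\subset F_i$ be the subcomplex of polynomial functions. We show by induction on $i$ that this inclusion is an isomorphism on cohomology. The case $i=h$ proves the lemma.

For $i=0$ there is no invariance condition. In both complexes the $0$-cocycles are the constants, and a cocycle $f$ of positive degree is the coboundary of $f(1,\cdot,\dots,\cdot)$. So the claim holds.

For $i\ge1$, write $z=z_i$. For $f\in F_{i-1}$ and $x=(x_0,\dots,x_m)$, define
$$Tf(x)=f(zx)-f(x),\qquad Sf(x)=\sum_{j=1}^{t_i(x_0)}f(z^{-j}x).$$
Both functions are $N_{i-1}$-invariant, by (2) and the normality of $N_{i-1}$. If $f$ is polynomial, so are both, by Hall's theorem and (P2). By (2),
$$Sf(zx)=\sum_{j=1}^{t_i(x_0)+1}f(z^{1-j}x)=f(x)+Sf(x).$$
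Thus $TSf=f$, so $T$ is surjective on both $F_{i-1}$ and $P_{i-1}$. Moreover $T$ commutes with $d$, and its kernel consists of the $N_i$-invariant functions. We therefore have an inclusion of short exact sequences of complexes:
$$
\begin{array}{ccccccccc}
0&\to&P_i&\to&P_{i-1}&\xrightarrow{\ T\ }&P_{i-1}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&F_i&\to&F_{i-1}&\xrightarrow{\ T\ }&F_{i-1}&\to&0.
\end{array}
$$
The five lemma, applied to the long exact cohomology sequences, completes the induction. ∎

## 3. Proof of Theorem A

**Proposition 2.** *Let $\Gamma$ be finitely generated, torsion-free and nilpotent, and let $m\ge1$. There are a finitely generated abelian group $B$ with an action of $\operatorname{Aut}\Gamma$ and an equivariant homomorphism $q:C_m(\Gamma)\to B$ that kills boundaries and induces an injection $H_m(\Gamma)\to B$. If $H_m(\Gamma)$ is torsion-free, then $B$ is free abelian.*

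*Proof.* Put $M=H_m(\Gamma)$. The cycles form a direct summand of $C_m(\Gamma)$, because the quotient embeds in the free abelian group $C_{m-1}(\Gamma)$. So some homomorphism $u:C_m(\Gamma)\to M$ sends each cycle to its homology class. It kills boundaries, so it is a cocycle. Adding a coboundary does not change its values on cycles. By Lemma 1 we may therefore assume that $u$ is polynomial.

Let $\operatorname{Aut}\Gamma$ act on the group of all functions $b:\operatorname{Aut}\Gamma\to M$ by $(\beta b)(\alpha)=b(\alpha\beta)$. Define
$$q:C_m(\Gamma)\to\operatorname{Map}(\operatorname{Aut}\Gamma,M),\qquad q(x)(\alpha)=u(\alpha x),$$
and let $B$ be the image of $q$. Then $q$ is equivariant and kills boundaries. For a cycle $x$ we have $q(x)(\mathrm{id})=[x]$, so $q$ is injective on homology. If $M$ is torsion-free, so is $B$.

It remains to show that $B$ is finitely generated. For $y=(y_1,\dots,y_h)\in\Gamma^h$ and $g\in\Gamma$, put
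$$E_y(g)=y_h^{t_h(g)}\cdots y_1^{t_1(g)}.$$
By Hall's theorem this is polynomial in $(g,y)$. So (P1) gives a finite expansion
$$u\bigl(E_y(x_0),\dots,E_y(x_m)\bigr)=\sum_{\nu=1}^r w_\nu(x)f_\nu(y),\qquad w_\nu(x)\in\mathbb Z,$$
valid for all $x\in\Gamma^{m+1}$ and $y\in\Gamma^h$. An automorphism $\alpha$ equals $E_y$ for $y=(\alpha z_1,\dots,\alpha z_h)$. Setting $b_\nu(\alpha)=f_\nu(\alpha z_1,\dots,\alpha z_h)$, we get
$$q(x)=\sum_{\nu=1}^r w_\nu(x)\,b_\nu$$
for every generator $x$ of $C_m(\Gamma)$. Thus $B$ lies in the abelian group generated by $b_1,\dots,b_r$, and so is finitely generated. ∎

*Proof of Theorem A.* Apply Proposition 2 with $\Gamma=\Gamma_k$ and $m=3$. Put $B_k=B$, with $\operatorname{Aut}\pi$ acting through $\operatorname{Aut}\Gamma_k$, and let $\eta:H_3(\Gamma_k)\to B_k$ be the equivariant injection induced by $q$. By the Igusa–Orr theorem, $B_k$ is free abelian. Define
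$$\epsilon_k(\varphi)=q(pD_\varphi).$$
By (1), the chain $D_{\varphi\psi}-D_\varphi-\varphi D_\psi$ is a cycle. It is a boundary because $H_3(\pi)=0$. Since $qp$ is equivariant and kills boundaries,
$$\epsilon_k(\varphi\psi)=\epsilon_k(\varphi)+\varphi\,\epsilon_k(\psi).$$
Finally, for $\varphi\in\mathcal I(k)$ we have $\epsilon_k(\varphi)=\eta([pD_\varphi])=\eta(\tilde\tau_k(\varphi))$. ∎

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3. Since the statement involves $\mathfrak g$, we use the standard properties of the Mal'cev completion [R, Chapter II]:

* The map $\log:\Gamma_{k+1}\to\mathfrak g$ is injective and equivariant, and its image spans the finite-dimensional space $\mathfrak g$.
* Products are given by the Baker–Campbell–Hausdorff formula, which is a finite sum. In particular $\log(gg')=\log g+\log g'$ when $g$ and $g'$ commute.
* There is an equivariant linear surjection $\mathrm{ab}:\mathfrak g\to H\otimes\mathbb R$ with kernel $\mathfrak g'$, such that $\mathrm{ab}(\log g)=[g]\otimes1$.

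*Part 1.* Since $H$ is free abelian, applying $\operatorname{Hom}(H,-)$ to $0\to\mathfrak g'\to\mathfrak g\to H\otimes\mathbb R\to0$ gives the exact sequence. The subgroup $L$ is central in $\Gamma_{k+1}$ and maps to zero in $H$. So $\log$ embeds it equivariantly in $\mathfrak g'$, and we put $\eta(f)=\log\circ f$.

Let $\alpha\in\mathcal A(k)$, and extend $\eta(\delta_k(\alpha))$ linearly to $\theta:H\otimes\mathbb R\to\mathfrak g'$. For $g\in\Gamma_{k+1}$ we have $\alpha(g)=zg$, where $z=\delta_k(\alpha)([g])$ is central. Taking logarithms gives
$$\alpha X-X=\theta(\mathrm{ab}\,X) \tag{3}$$
for $X=\log g$, and hence for all $X\in\mathfrak g$ by linearity.

By the definition of the connecting map, the cocycles in question are exactly the maps $\alpha\mapsto\alpha\xi-\xi$, where $\xi\in\operatorname{Hom}(H,\mathfrak g)$ satisfies $\mathrm{ab}\circ\xi=\mathrm{id}\otimes1$. An element $\alpha\in\mathcal A(k)$ acts trivially on $H$. So for $v\in H$, equation (3) gives
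$$(\alpha\xi-\xi)(v)=\alpha(\xi(v))-\xi(v)=\theta(v\otimes1)=\eta(\delta_k(\alpha))(v).$$

*Part 2.* As in [D2], let $\Lambda\subset\mathfrak g$ be the $\operatorname{Aut}\pi$-invariant additive group generated by $\log\Gamma_{k+1}$. By the Baker–Campbell–Hausdorff formula, $\log(z_h^{t_h}\cdots z_1^{t_1})$ is a polynomial in $t_1,\dots,t_h$ with coefficients in $\mathfrak g$. The group generated by these finitely many coefficients contains $\Lambda$. Hence $\Lambda$ is finitely generated and free abelian, and so is
$$A_k=\operatorname{Hom}(H,\Lambda\cap\mathfrak g').$$
This submodule contains the image of $\eta$. Define $\xi$ by $\xi([s])=\log(s\gamma_{k+1})$ for $s$ in a free basis of $\pi$. Then $\xi$ lifts $\mathrm{id}\otimes1$ and takes values in $\Lambda$. Therefore $\alpha\xi-\xi\in A_k$ for every $\alpha\in\operatorname{Aut}\pi$. ∎

Equation (3) also shows that $\mathcal A(k)$ acts trivially on $A_k$. Since $\ker\delta_k=\mathcal A(k+1)$, the cocycle embeds $\operatorname{Aut}\pi/\mathcal A(k+1)$ in $A_k\rtimes(\operatorname{Aut}\pi/\mathcal A(k))$, which is [D2, Corollary 1.3]. Restricting the cocycle to $\operatorname{Mod}$ extends the surface Johnson homomorphism.
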